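\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\pD}{{}^{\mathfrak{p}}\!D}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{crly}[thm]{Corollary}
\theoremstyle{definition}
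\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{On the Fppf Topos and a Conjecture of Wraith}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We disprove Wraith's conjecture that the big fppf topos classifies algebraically closed local rings, over every non-zero base ring. More generally, we show that the fppf topology is not generated by the syntomic covers together with the flat covers in any bounded number of unknowns. Consequently, the theory it classifies is not finitely axiomatizable over that of algebraically closed local rings. The proof rests on a local Lefschetz theorem for arbitrarily long towers of flat morphisms.
\end{abstract}

\tableofcontents

\section*{Introduction}

In \cite{Hakim}, Hakim identified the big Zariski and \'etale toposes as the classifying toposes of local rings and of strictly henselian local rings. Wraith \cite{Wraith} studied the axioms of the second theory, and conjectured in 1979 that the big fppf topos classifies the \textit{algebraically closed} local rings: those in which every monic polynomial of positive degree has a root. In other words, every flat cover should be obtainable, up to refinement, by localizing and repeatedly adjoining roots of monic polynomials.

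We show that the conjecture is false over every non-zero base ring. The system
\begin{equation}
\label{eq:cubic}
x(a_1-x) = a_0(a_2-y), \qquad y(a_1-x) = a_0a_3, \qquad y(a_2-y) = a_3x
\end{equation}
in the unknowns $x,y$ is always solvable after a free extension of rank three, but there are algebraically closed local rings in which it has no solution (Corollary \ref{crly:wraith}). Nor can the conjecture be repaired by allowing a few more unknowns. For $m \geq 1$, let $J_m$ be the topology generated by flat morphisms which either involve at most $m$ unknowns, or need at most $m-1$ equations more than a complete intersection would. Then $J_1$ is the syntomic topology, and the union of the $J_m$ is the fppf topology. We prove that a finite free cover of rank $q$, attached to the generic binary form of degree $q$, is not a $J_m$-cover when $q \geq 3m$ (Theorem \ref{thm:main}).

We borrow a definition from the treatment of compactly and supercompactly generated toposes by Rogers \cite{Rogers}. There, a topology is presented by a \textit{stable class} of finite families, so that a morphism is a cover exactly when a single member of the class factors through it. For the topologies $J_m$, this turns a question about provability in a geometric theory into a question about one finite tower of flat morphisms. We have no control over the length of that tower, so we need an invariant which does not deteriorate at all from one step to the next. The main work of the paper is to find one: over a smooth base of dimension $d$, the local \'etale cohomology of such a tower at a closed point vanishes in degrees below $d/m$ (Theorem \ref{thm:lefschetz}).

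The problem has been considered by several authors. Blechschmidt \cite{Blechschmidt} gave an axiomatization of the theory classified by the fppf topos and left its comparison with Wraith's theory open. Gabber and Kelly \cite{GK} and Schr\"oer \cite{Schroer} studied the points of the fppf topology, and Schr\"oer related them to absolutely integrally closed rings. We know of no earlier resolution of the conjecture. Several of our ingredients do have precedents. The case $m=1$ of Theorem \ref{thm:lefschetz} is the classical depth estimate for complete intersections, which goes back to \cite{SGA2}, and its use as an obstruction to finite covers by complete intersections may well be familiar to specialists. Bounds of the shape `dimension divided by codimension', for a single closed subscheme, are due to Faltings \cite{Faltings} and Lyubeznik \cite{Lyubeznik}. The study of a finite cover through the diagonal in its fibre square is an idea of Gaffney and Lazarsfeld \cite{GL}; see also the Barth-type theorem in \cite{Lazarsfeld}. The rings attached to binary forms are classical \cite{BM,Miranda,Wood}. What we add is an estimate which survives arbitrary composition, and its consequences for the flat topology.

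The topos theory we need can be found in \cite{MLM}. Section \ref{sec:depth} uses the basic formalism of \'etale cohomology and the perverse $t$-structure, for which we refer to \cite{SGA4} and \cite{BBD}; the properties of the latter that we require are collected in Fact \ref{fact:perverse}. All rings are commutative and unital.

\subsection*{Overview}

Section \ref{sec:sites} concerns sites. We recall stable classes and their local algebras in Section \ref{ssec:stable}, and introduce the topologies $J_m$ in Section \ref{ssec:bounded}. In Section \ref{ssec:towers} we show that any $J_m$-cover is dominated, near a given point, by a tower of quasi-finite flat morphisms (Proposition \ref{prop:tower}).

In Section \ref{sec:depth} we study the cohomology of these towers. After the preliminaries of Section \ref{ssec:local}, we define \textit{deep} complexes in Section \ref{ssec:deep}. We show that they are preserved by pullback along morphisms with few equations in Section \ref{ssec:equations}, and along morphisms with few unknowns in Section \ref{ssec:unknowns}. Together, these give Theorem \ref{thm:lefschetz}.

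Section \ref{sec:forms} applies this to binary forms. We construct the covers in Section \ref{ssec:covers}, use them to separate the topologies in Section \ref{ssec:separate}, and draw the consequences for classifying toposes in Section \ref{ssec:classifying}.

\section{Finitely Generated Sites of Affine Schemes}
\label{sec:sites}

We fix a non-zero ring $K$ and write $\Ccal$ for the category of affine schemes of finite presentation over $K$. It is essentially small and has finite limits. A \textbf{family} is a finite, possibly empty, family of morphisms of $\Ccal$ with a specified common codomain.

\subsection{Stable Classes}
\label{ssec:stable}

We take the following notion from \cite[\S 2.1]{Rogers}.

\begin{dfn}
A class $\Tcal$ of families is \textbf{stable} if:
\begin{enumerate}[(i)]
\item it contains each family consisting of a single identity;
\item it is closed under multicomposition, so that if $\{U_i \to U\}$ and all of the $\{U_{ij} \to U_i\}$ belong to $\Tcal$, then so does $\{U_{ij} \to U\}$;
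\item for $\{U_i \to U\}$ in $\Tcal$ and any $V \to U$, there is a family $\{V_j \to V\}$ in $\Tcal$ such that each composite $V_j \to U$ factors through some $U_i$.
\end{enumerate}
The sieves which contain a $\Tcal$-family are then the covering sieves of a Grothendieck topology.
\end{dfn}

We call a morphism a \textbf{$J$-cover} if the sieve it generates is covering for the topology $J$.

\begin{lemma}
\label{lem:generated}
Let $\Bcal$ be a class of families closed under pullback, and let $J$ be the smallest topology for which they cover. Let $\Bcal^*$ be the closure of $\Bcal$ under (i) and (ii). Then $\Bcal^*$ is stable and its topology is $J$. In particular, $V \to U$ is a $J$-cover if and only if all the members of some $\Bcal^*$-family over $U$ factor through it.
\end{lemma}
\begin{proof}
The families all of whose pullbacks lie in $\Bcal^*$ include those in $\Bcal$ and satisfy (i) and (ii). Thus $\Bcal^*$ is closed under pullback, which gives (iii). Its topology contains $J$ by minimality of $J$. It is contained in $J$ because the $J$-covering families satisfy (i) and (ii).
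\end{proof}

For $\Bcal$ and $J$ as in the lemma, a $K$-algebra $R$ is \textbf{$J$-local} if, for every family $\{\Spec A_i \to \Spec A\}$ in $\Bcal$, each $K$-algebra homomorphism $A \to R$ extends to some $A_i$. Choosing presentations, we can write this condition as a set of coherent sequents, and we denote the resulting theory by $\Tbb_J$. The topos $\Sh(\Ccal,J)$ classifies $\Tbb_J$, the generic model being the sheaf associated to the affine line; see \cite[\S\S VIII.5--6]{MLM} and \cite[Chapter 3]{TST}. In particular, its points are the $J$-local algebras.

\begin{lemma}
\label{lem:points}
With $J$ as above, suppose that $\Spec A' \to \Spec A$ is not a $J$-cover. Then there is a $J$-local $K$-algebra $R$ and a homomorphism $A \to R$ which does not extend to $A'$.
\end{lemma}
\begin{proof}
The induced morphism of $\Sh(\Ccal,J)$ is not an epimorphism. Since $\Ccal$ has finite limits and $J$ is generated by finite families, this topos is coherent, so it has enough points by Deligne's theorem \cite[\S IX.11]{MLM}. Hence the morphism fails to be surjective at some point $R$, where its stalk is the restriction map $\mathrm{Hom}_K(A',R) \to \mathrm{Hom}_K(A,R)$.
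\end{proof}

\begin{xmpl}
The \textbf{fppf topology} $J_{\fppf}$ is generated by the jointly surjective families of flat morphisms. Its topos of sheaves is the \textbf{big fppf topos} of $K$.

Let $J_W$ be generated by the families $\{\Spec A[1/h_i] \to \Spec A\}$ where the $h_i$ generate the unit ideal, and by the single morphisms $\Spec A[x]/(f) \to \Spec A$ where $f$ is monic of positive degree. The $J_W$-local algebras are the algebraically closed local $K$-algebras, and $J_W \subseteq J_{\fppf}$. Wraith's conjecture is that the big fppf topos, with its structure sheaf, classifies $\Tbb_{J_W}$; equivalently, that $J_W = J_{\fppf}$.
\end{xmpl}

\subsection{Bounded Morphisms}
\label{ssec:bounded}

\begin{dfn}
\label{dfn:bounded}
Let $m \geq 1$. A morphism $\Spec A' \to \Spec A$ is \textbf{$m$-bounded} if it is flat and there is a presentation
\[A' \cong \big(A[x_1,\dotsc,x_n]/(f_1,\dotsc,f_r)\big)[1/h]\]
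for which at least one of the following holds:
\begin{enumerate}[(a)]
\item $n \leq m$;
\item every non-empty fibre of the morphism has dimension at most $n-r+m-1$.
\end{enumerate}
Let $\Bcal_m$ be the class of jointly surjective families of $m$-bounded morphisms in $\Ccal$, and $J_m$ the topology it generates.
\end{dfn}

Any base change of an $m$-bounded morphism is $m$-bounded, so Lemma \ref{lem:generated} applies to $\Bcal_m$. Recall that a morphism is \textbf{syntomic} if it is flat and locally of finite presentation, with fibres which are local complete intersections. The syntomic topology is generated by the jointly surjective families of these.

\begin{lemma}
\label{lem:chain}
We have $J_W \subseteq J_1 \subseteq J_2 \subseteq \cdots$, the union of this chain is $J_{\fppf}$, and $J_1$ is the syntomic topology.
\end{lemma}
\begin{proof}
The generators of $J_W$ satisfy (a) with $m=1$, and $\Bcal_m \subseteq \Bcal_{m+1}$. Every flat morphism of $\Ccal$ satisfies (a) for large $m$, and an fppf covering sieve contains a finite jointly surjective family of these. This gives the first two claims.

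For $m=1$, either condition forces the fibres to be local complete intersections. Conversely, a syntomic morphism is, Zariski locally on its source, given by a presentation whose non-empty fibres have dimension exactly $n-r$ \cite[Tag 00SY]{Stacks}, and so satisfies (b) with $m=1$.
\end{proof}

\subsection{Towers}
\label{ssec:towers}

Let $k$ be an algebraically closed field. By a \textbf{variety} we mean a separated $k$-scheme of finite type, which need be neither reduced nor irreducible.

\begin{dfn}
An \textbf{$m$-tower} over an affine variety $Y$ is a composite
\[T = X_L \to X_{L-1} \to \cdots \to X_0 = Y \qquad (L \geq 0)\]
of quasi-finite $m$-bounded morphisms between affine varieties.
\end{dfn}

An $m$-tower is flat and quasi-finite, and $m$-towers are closed under composition.

\begin{lemma}
\label{lem:slice}
Let $X \to Y$ be an $m$-bounded morphism of affine varieties and $y$ a closed point in its image. Then there is an affine locally closed subscheme $X' \subseteq X$ which is quasi-finite and $m$-bounded over $Y$, and has a closed point over $y$.
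\end{lemma}
\begin{proof}
Fix a presentation as in Definition \ref{dfn:bounded}. The Cohen--Macaulay locus of the fibre $X_y$ is open and contains its generic points, so it contains a closed point $x$. Put $c = \dim \Ocal_{X_y,x}$, and choose polynomials $g_1,\dotsc,g_c$ whose images form a system of parameters in $\Ocal_{X_y,x}$. These images are a regular sequence, so the subscheme $V(g_1,\dotsc,g_c) \subseteq X$ is flat over $Y$ at $x$ \cite[Corollary to Theorem 22.5]{Matsumura}. It is also quasi-finite over $Y$ at $x$. Both conditions are open, so they hold on a principal open neighbourhood $X'$ of $x$ in this subscheme.

The resulting presentation of $X'$ has $n$ unknowns and $r+c$ equations. If (a) held for $X$, then it holds for $X'$. If (b) held for $X$, then $c \leq n-r+m-1$, so $0 \leq n-(r+c)+m-1$, which is (b) for $X'$.
\end{proof}

\begin{prop}
\label{prop:tower}
Suppose that $k$ is a $K$-algebra, and let $V \to U$ be a $J_m$-cover in $\Ccal$. Given an affine variety $Y$, a closed point $y \in Y$ and a $K$-morphism $Y \to U$, there is an $m$-tower $T \to Y$ with a closed point over $y$, such that $T \to U$ factors through $V$.
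\end{prop}
\begin{proof}
Call a family $\{U_i \to U\}$ \textit{good} if, for all such $Y$, $y$ and $Y \to U$, there is an $m$-tower $T \to Y$ with a closed point over $y$ for which $T \to U$ factors through some $U_i$. By Lemma \ref{lem:generated} it suffices to show that every $\Bcal_m^*$-family is good.

Identities are good. Good families are closed under multicomposition: apply goodness of the outer family to obtain $T \to U_i$ and a closed point $t$, apply goodness of the $i$th inner family to $(T,t)$, and compose the two towers. Finally, for a family in $\Bcal_m$, some $Y \times_U U_i \to Y$ has $y$ in its image, and Lemma \ref{lem:slice} provides a tower of length one.
\end{proof}

\section{Depth along Towers}
\label{sec:depth}

Throughout this section we fix $m \geq 1$ and a prime $\ell$ invertible in $k$, and we put $\Lambda = \Fbb_\ell$.

\subsection{Local Cohomology}
\label{ssec:local}

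For a variety $X$, let $D(X)$ be the bounded derived category of constructible \'etale sheaves of $\Lambda$-modules. We write $\Hcal^i(F)$ for the cohomology sheaves of a complex $F$, and $D^{\geq a}$ for the class of complexes with $\Hcal^i(F) = 0$ for $i<a$.

For a point $x \in X$, let $\delta(x)$ be the dimension of its closure. Let $H^i_x(F)$ be the cohomology of $F$ on the strict henselization of $X$ at $x$, with supports in the closed point. Equivalently, it is the geometric stalk at $x$ of $\Hcal^i(\iota^!F)$, where $\iota$ is the inclusion of the closure of $x$. These groups are unchanged by \'etale localization and by universal homeomorphisms. If $F \in D^{\geq a}$, then they vanish for $i<a$. The coconnective parts of the perverse $t$-structure are given by
\[F \in \pD^{\geq p} \iff H^i_x(F) = 0 \text{ for all } x \text{ and all } i < p-\delta(x).\]

\begin{fact}[{\cite[2.2.5, 4.0, 4.1.3, 4.2.4--5]{BBD}}]
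\label{fact:perverse}
\leavevmode
\begin{enumerate}[(i)]
\item A locally constant constructible sheaf on a smooth variety of pure dimension $s$ lies in $\pD^{\geq s}$.
\item For an immersion $j$, the functor $Rj_*$ preserves $D^{\geq a}$ and $\pD^{\geq p}$.
\item For $\pi$ smooth of relative dimension $n$, the functor $\pi^*$ sends $\pD^{\geq p}$ into $\pD^{\geq p+n}$.
\item For an affine open immersion $j$, the functor $j_!$ preserves $\pD^{\geq p}$.
\end{enumerate}
\end{fact}

The last of these is a form of Artin's vanishing theorem. We use it through the following standard consequence.

\begin{lemma}
\label{lem:cut}
Let $\iota: V \to X$ be the zero locus of $r \geq 1$ functions, with open complement $j$. Then $\iota^*$ sends $\pD^{\geq p}$ into $\pD^{\geq p-r}$, and $j_!$ sends $\pD^{\geq p}$ into $\pD^{\geq p-r+1}$.
\end{lemma}
\begin{proof}
For $r=1$ the immersion $j$ is affine, and the first claim follows from the triangle $F \to \iota_*\iota^*F \to j_!j^*F[1]$. Iterating gives the first claim in general. The second then follows from the triangle $\iota_*\iota^*Rj_*E[-1] \to j_!E \to Rj_*E$.
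\end{proof}

\subsection{Deep Complexes}
\label{ssec:deep}

By Lemma \ref{lem:cut}, each step of an $m$-tower may lower the perverse degree of a complex, and these losses accumulate. We therefore work with a weaker condition, which lies between the perverse and the standard ones.

\begin{dfn}
\label{dfn:deep}
Let $d$ be an integer. A complex $F \in D(X)$ is \textbf{$d$-deep at $x$} if
\[H^i_x(F) = 0 \quad \text{whenever} \quad mi < d - \delta(x).\]
It is \textbf{$d$-deep} if this holds at every point.
\end{dfn}

The $d$-deep complexes are closed under extensions, and the condition is \'etale local. The next lemma allows us to trade $m-1$ perverse degrees for one standard degree.

\begin{lemma}
\label{lem:trade}
If $F \in D^{\geq a} \cap \pD^{\geq p}$ and $p + (m-1)a \geq d$, then $F$ is $d$-deep.
\end{lemma}
\begin{proof}
If $H^i_x(F) \neq 0$, then $i \geq a$ and $i \geq p-\delta(x)$. Hence $mi \geq (m-1)a + p - \delta(x) \geq d-\delta(x)$.
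\end{proof}

\begin{lemma}
\label{lem:devissage}
Every $F \in D(Y)$ is a finite iterated extension of complexes $Rj_{S*}M[-a]$, in which $j_S: S \to Y$ is the inclusion of a smooth irreducible locally closed subvariety, $M$ is locally constant and constructible on $S$, and $H^a_\eta(F) \neq 0$ at the generic point $\eta$ of $S$. In particular, if $F$ is $d$-deep at $\eta$, then
\begin{equation}
\label{eq:piece}
\dim S + ma \geq d.
\end{equation}
Given a quasi-finite morphism $f: X \to Y$, we may also arrange that each $(X \times_Y S)_{\red}$ is either empty or smooth of pure dimension $\dim S$.
\end{lemma}
\begin{proof}
We prove by noetherian induction on reduced closed subschemes $\iota: Y' \to Y$ that $\iota_*\iota^!F$ is an iterated extension of such complexes. For $Y'$ non-empty, choose a smooth irreducible open $S \subseteq Y'$ on which $\iota^!F$ has locally constant cohomology sheaves. The scheme $(X \times_Y S)_{\red}$ has dimension at most $\dim S$. Its singular locus, together with its components of dimension less than $\dim S$, has image of dimension less than $\dim S$. Removing the closure of this image from $S$ gives the final condition.

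With $\iota': Y' \setminus S \to Y$ the inclusion, there is a triangle
\[\iota'_*\iota'^!F \to \iota_*\iota^!F \to Rj_{S*}\,j_S^!F.\]
The inductive hypothesis applies to the first term. By truncation, the third is an iterated extension of the complexes $Rj_{S*}\Hcal^a(j_S^!F)[-a]$. The sheaf $\Hcal^a(j_S^!F)$ is locally constant with stalk $H^a_\eta(F)$, so it vanishes unless this group is non-zero.
\end{proof}

\subsection{Morphisms with Few Equations}
\label{ssec:equations}

In this case flatness enters only through the surjectivity of maps of strict henselizations. This gains us one standard degree, which is just enough to pay for the surplus equations.

\begin{prop}
\label{prop:equations}
Let $f:X \to Y$ be a flat quasi-finite morphism of varieties. Suppose that $X$ is open in a closed subscheme of $\Abb^n_Y$ defined by $r \leq n+m-1$ equations. Then $f^*$ preserves $d$-deep complexes.
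\end{prop}
\begin{proof}
By Fact \ref{fact:perverse}(iii) and Lemma \ref{lem:cut}, the functor $f^*$ sends $\pD^{\geq p}$ into $\pD^{\geq p+n-r} \subseteq \pD^{\geq p-m+1}$.

By Lemma \ref{lem:devissage}, it suffices to show that $f^*F$ is $d$-deep when $F = Rj_{S*}M[-a]$, where $s = \dim S$ satisfies $s+ma \geq d$ and $S' = X \times_Y S$ is as described in that lemma. Let $j':S' \to X$ be the inclusion, let $M'$ be the pullback of $M$ to $S'$, and put $E = Rj'_*M'[-a]$. By Fact \ref{fact:perverse}(i) and (ii), both $F$ and $E$ lie in $D^{\geq a} \cap \pD^{\geq a+s}$. Consequently $E$ is $d$-deep by Lemma \ref{lem:trade}, and
\[f^*F \in D^{\geq a} \cap \pD^{\geq a+s-m+1}.\]

Complete the base change morphism $\beta$ to a triangle
\[\Phi \to f^*F \xrightarrow{\ \beta\ } E.\]
Since $\Phi$ is an extension of $f^*F$ by $E[-1]$, it lies in $\pD^{\geq a+s-m+1}$. We claim that it also lies in $D^{\geq a+1}$. For this we need only check that $\Hcal^a(\beta)$ is injective. Let $\bar{x}$ be a geometric point of $X$ with image $\bar{y}$, and let $X_{(\bar{x})}$ and $Y_{(\bar{y})}$ be the strict henselizations. The stalk of $\Hcal^a(\beta)$ at $\bar{x}$ is the pullback map
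\[\Gamma(S \times_Y Y_{(\bar{y})}, M) \to \Gamma(S \times_Y X_{(\bar{x})}, M).\]
The morphism $X_{(\bar{x})} \to Y_{(\bar{y})}$ is flat and local, hence surjective, and so is its base change to $S$. Pullback of sections along a surjection is injective, which proves the claim.

Now
\[(a+s-m+1) + (m-1)(a+1) = s+ma \geq d,\]
so $\Phi$ is $d$-deep by Lemma \ref{lem:trade}. Thus $f^*F$ is an extension of $d$-deep complexes.
\end{proof}

\subsection{Morphisms with Few Unknowns}
\label{ssec:unknowns}

When only the number of unknowns is bounded, we have no control over the equations defining $X$. We use instead the equations defining the diagonal in $X \times_Y X$.

\begin{lemma}
\label{lem:complement}
Let $P$ be a variety, let $j:W \to P$ be the complement of the zero locus of $m$ functions, and let $z \notin W$ be a closed point of $P$. If $G \in D(W)$ is $d$-deep at every non-closed point, then $H^i_z(j_!G) = 0$ whenever $mi<d$.
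\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:devissage} to $G$. A piece with $\dim S = 0$ has extension by zero supported at a closed point other than $z$, so it contributes nothing. It remains to treat a piece $E[-a]$, where $E = Rj_{S*}M$, and $s = \dim S \geq 1$ satisfies $s+ma \geq d$.

The complex $j_!E$ lies in $D^{\geq 0}$, and $H^0_z(j_!E)$ embeds in the stalk of $j_!\Hcal^0(E)$ at $z$, which is zero. Moreover $E \in \pD^{\geq s}$, so $j_!E \in \pD^{\geq s-m+1}$ by Lemma \ref{lem:cut}. Therefore $H^i_z(j_!E[-a]) = 0$ for $i < a+b$, where $b = \max(1,s-m+1)$.

We have $mb \geq s$. This is clear if $s \leq m$, and if $s>m$ then $mb - s = (m-1)(s-m) \geq 0$. Hence $m(a+b) \geq d$, so $mi<d$ implies $i<a+b$, as required.
\end{proof}

We shall also need the trace map. If $f:X \to Y$ is a finite locally free morphism of schemes of constant rank $e$, there is a morphism $\tr: f_*\Lambda \to \Lambda$ whose composite with the unit $\Lambda \to f_*\Lambda$ is multiplication by $e$ \cite[Expos\'e XVII, 6.2.3]{SGA4}.

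\begin{prop}
\label{prop:unknowns}
Let $f:X \to Y$ be a flat quasi-finite morphism of varieties whose geometric fibres have length less than $\ell$. Suppose that $X$ admits an immersion into $\Abb^m_Y$ over $Y$. Then $f^*$ preserves $d$-deep complexes.
\end{prop}
\begin{proof}
The hypotheses on $f$ are stable under base change and under restriction to open subschemes of $X$. We argue by induction on $\dim Y$, for all $d$ and all algebraically closed fields in which $\ell$ is invertible simultaneously. There is nothing to prove when $Y$ is empty. Assume the result for targets of dimension less than $N$.

\textit{Non-closed points.} We first prove the following statement for every $f$ as in the proposition with $\dim Y \leq N$.
\begin{itemize}
\item[$(*)$] If $F$ is $d$-deep at all non-closed points of $Y$, then $f^*F$ is $d$-deep at all non-closed points of $X$.
\end{itemize}
Let $x \in X$ be non-closed. Then so is $f(x)$, since $f$ is quasi-finite. After shrinking $Y$, there is a morphism $Y \to \Abb^1$ sending $f(x)$ to the generic point. Let $k'$ be an algebraic closure of the function field of $\Abb^1$, and let $f':X' \to Y'$ be the base change of $f$ along $\Spec k' \to \Abb^1$. This is a morphism of varieties over $k'$.

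The morphism $\Spec k' \to \Abb^1$ is a universal homeomorphism followed by a limit of \'etale morphisms. So, if $w'$ is a point of $X'$ or $Y'$ with image $w$ in $X$ or $Y$, then pullback identifies local cohomology at $w$ with local cohomology at $w'$. Counting transcendence degrees gives $\delta(w) = \delta(w')+1$. In particular $w$ is not closed, $\dim Y' < N$, and the pullback $F'$ of $F$ to $Y'$ is $(d-1)$-deep. By induction, $f'^*F'$ is $(d-1)$-deep. Since $x$ lifts to $X'$, it follows that $f^*F$ is $d$-deep at $x$.

\textit{Closed points.} Now let $\dim Y \leq N$, let $F$ be $d$-deep, and let $x \in X$ be a closed point with image $y$. Fix $i$ with $mi<d$. We must show that $H^i_x(f^*F) = 0$. Replacing $Y$ by an \'etale neighbourhood of $y$, and $X$ by an open neighbourhood of $x$ in the base change, we may assume that $f$ is finite and that $x$ is the only point over $y$ \cite[18.12.1]{EGA}. We may also assume that $f$ has constant rank $e$. Then $0<e<\ell$, so $e$ is invertible in $\Lambda$.

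Let $P = X \times_Y X$, with its finite morphism $g:P \to Y$. There is exactly one point $z \in P$ over $y$, and it lies on the diagonal. Since $X \to \Abb^m_Y$ is a monomorphism, the diagonal is the zero locus of the $m$ differences of corresponding coordinates. Let $j:W \to P$ be its complement. Applying $(*)$ first to $f$ and then to a projection $P \to X$, we see that $g^*F$ is $d$-deep at all non-closed points. Put $C = g_*j_!\Lambda$. The projection formula and Lemma \ref{lem:complement} give
\begin{equation}
\label{eq:offdiag}
H^i_y(F \otimes C) \cong H^i_z(j_!j^*g^*F) = 0.
\end{equation}

Let $Q = f_*\Lambda$, a sheaf of rings on $Y$. We have $g_*\Lambda \cong Q \otimes Q$, and under this isomorphism restriction to the diagonal is the multiplication map. Thus $C$ is the kernel of $Q \otimes Q \to Q$. Since $e$ is invertible, $Q = \Lambda \oplus Q_0$, where $Q_0$ is the kernel of the trace. Consider the morphisms
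\[\sigma: Q_0 \to C, \quad u \mapsto u \otimes 1 - 1 \otimes u, \qquad\qquad \id \otimes \tr: C \to Q.\]
Their composite sends $u$ to $eu - \tr(u) = eu$. Following it with the projection onto $Q_0$ and dividing by $e$ shows that $Q_0$ is a direct summand of $C$. Therefore $H^i_y(F \otimes Q_0) = 0$ by \eqref{eq:offdiag}. Finally, $H^i_y(F) = 0$ because $F$ is $d$-deep, and so
\[H^i_x(f^*F) \cong H^i_y(F \otimes Q) \cong H^i_y(F) \oplus H^i_y(F \otimes Q_0) = 0. \qedhere\]
\end{proof}

Neither proposition changes the value of $d$, so we may apply them as many times as we wish.

\begin{thm}
\label{thm:lefschetz}
Let $T \to Y$ be an $m$-tower over a smooth affine variety of pure dimension $d$. For all sufficiently large primes $\ell$ and all closed points $t \in T$, we have
\[H^i_t(T,\Fbb_\ell) = 0 \quad \text{whenever} \quad mi<d.\]
\end{thm}
\begin{proof}
The lengths of the geometric fibres of a quasi-finite morphism of varieties are bounded. Take $\ell$ different from the characteristic of $k$ and larger than these bounds for all of the steps of the tower.

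The constant sheaf on $Y$ lies in $D^{\geq 0} \cap \pD^{\geq d}$, so it is $d$-deep by Lemma \ref{lem:trade}. A step satisfying (a) of Definition \ref{dfn:bounded} is covered by Proposition \ref{prop:unknowns}. A step with non-empty source satisfying (b) has $0 \leq n-r+m-1$, so it is covered by Proposition \ref{prop:equations}. Hence the constant sheaf on $T$ is $d$-deep.
\end{proof}

\section{Case Study: Binary Forms}
\label{sec:forms}

To apply Theorem \ref{thm:lefschetz}, we need finite flat covers of affine spaces of large dimension which have local cohomology in a fixed low degree.

\subsection{The Covers}
\label{ssec:covers}

\begin{dfn}
For $q \geq 3$, let $A_q$ be the quotient of $\Zbb[a_0,\dotsc,a_q][w_1,\dotsc,w_{q-1}]$ by the $2 \times 2$ minors of the matrix
\begin{equation}
\label{eq:matrix}
\begin{pmatrix}
a_0 & w_1 & \cdots & w_{q-2} & w_{q-1} \\
a_1-w_1 & a_2-w_2 & \cdots & a_{q-1}-w_{q-1} & a_q
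\end{pmatrix}.
\end{equation}
We write $\pi_q: Z_q \to \Abb^{q+1}$ for the morphism $\Spec A_q \to \Spec \Zbb[a_0,\dotsc,a_q]$, and also for its base change to $K$ or to $k$.
\end{dfn}

For $q=3$, the vanishing of the minors is the system \eqref{eq:cubic}, with $x = w_1$ and $y = w_2$. In general, a factorization
\[\sum_{i=0}^q a_iX^{q-i}Y^i = (\lambda X + \mu Y)\sum_{i=1}^q g_iX^{q-i}Y^{i-1}\]
gives a solution for which the $i$th column of \eqref{eq:matrix} is $(\lambda g_i,\mu g_i)$. The following description of $A_q$ is well known (compare \cite{Wood}), and we include a proof for convenience.

\begin{lemma}
\label{lem:free}
The ring $A_q$ is free over $\Zbb[a_0,\dotsc,a_q]$, with basis $1,w_1,\dotsc,w_{q-1}$. It is isomorphic to the Segre ring
\[\Sigma = \bigoplus_{j \geq 0} \Zbb[\lambda,\mu]_j \otimes \Zbb[g_1,\dotsc,g_q]_j.\]
Over a field, the fibre of $\pi_q$ over the origin has just one point, the vertex of this cone.
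\end{lemma}
\begin{proof}
Give all of the variables degree one. Modulo the $a_i$, and with the convention $w_0 = w_q = 0$, the relations say that $w_iw_j = w_{i-1}w_{j+1}$ for $1 \leq i \leq j \leq q-1$. Iterating, we find that every product $w_iw_j$ vanishes. This proves the last claim. By induction on degree, it also shows that $1,w_1,\dotsc,w_{q-1}$ generate $A_q$ as a module.

The $2q$ entries of \eqref{eq:matrix} form a basis for the linear forms in the $a_i$ and $w_i$. Sending the $i$th column to $(\lambda g_i,\mu g_i)$ therefore defines a surjection $A_q \to \Sigma$. We obtain graded surjections
\[\Zbb[a_0,\dotsc,a_q]^{\oplus q} \to A_q \to \Sigma.\]
In degree $j$ the outer terms are free abelian groups of the same rank, since
\[\binom{q+j}{j} + (q-1)\binom{q+j-1}{j-1} = (j+1)\binom{q+j-1}{j}.\]
Hence both surjections are isomorphisms.
\end{proof}

We now work over $k$. For a closed point $x$ of a variety $X$, write $X^h$ for the henselization at $x$ and $X^\times$ for the complement of its closed point. Since $X^h$ is strictly local, we have
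\begin{equation}
\label{eq:punctured}
H^2(X^\times,\Lambda) \cong H^3_x(X,\Lambda).
\end{equation}
We abbreviate $Z_q$ to $Z$, take its henselization at the vertex $v$, and put $Z^\circ = Z \setminus \{v\}$. By Lemma \ref{lem:free}, $Z^\circ$ is the variety of $2 \times q$ matrices of rank exactly one. Taking column spaces identifies it with the complement of the zero section in the vector bundle $\Ocal(-1)^{\oplus q}$ on $\Pbb^1$. In particular, it is smooth of dimension $q+1$.

\begin{lemma}
\label{lem:link}
The scheme $Z^\times$ is connected, and $H^2(Z^\times,\Fbb_\ell) \neq 0$ for every prime $\ell$ invertible in $k$.
\end{lemma}
\begin{proof}
The zero section has codimension $q \geq 3$. By purity for smooth pairs and homotopy invariance \cite[Expos\'es XVI, 3.7 and XV, 2.2]{SGA4}, we have $H^i(Z^\circ,\Lambda) \cong H^i(\Pbb^1,\Lambda)$ for $i \leq 2$. These groups are one-dimensional for $i=0$ and $i=2$.

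Scalar multiplication $\Abb^1 \times Z \to Z$ is a homotopy between the identity and the constant morphism at $v$. By homotopy invariance again, $Z$ has the cohomology of a point, so $H^*(Z,\Lambda) \to H^*(Z^h,\Lambda)$ is an isomorphism. The two schemes also have the same cohomology with supports in $v$. Comparing the long exact sequences of cohomology with supports gives $H^*(Z^\circ,\Lambda) \cong H^*(Z^\times,\Lambda)$.
\end{proof}

\begin{lemma}
\label{lem:transfer}
Let $T \to \Abb^{q+1}$ be a flat quasi-finite morphism of varieties, let $t$ be a closed point over the origin, and let $\varphi:T \to Z$ be a morphism over $\Abb^{q+1}$. Then the induced morphism $T^\times \to Z^\times$ is finite locally free of constant positive rank. Consequently, $H^3_t(T,\Fbb_\ell) \neq 0$ for all sufficiently large $\ell$.
\end{lemma}
\begin{proof}
The morphism $\varphi$ is quasi-finite, and $\varphi(t) = v$ by Lemma \ref{lem:free}. Since $T$ is flat and quasi-finite over $\Abb^{q+1}$, its local rings at closed points are Cohen--Macaulay of dimension $q+1$. Those of $Z^\circ$ are regular of the same dimension. Hence $\varphi$ is flat over $Z^\circ$ by \cite[Theorem 23.1]{Matsumura}.

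As $\varphi$ is quasi-finite, $T^h$ is an open and closed subscheme of $T \times_Z Z^h$, and is finite over $Z^h$ \cite[18.5.11]{EGA}. Only $t$ lies over the closed point of $Z^h$, so $T^\times \to Z^\times$ is finite and flat. Its source is non-empty, because $T^h$ has positive dimension, and its target is connected. It therefore has constant rank $e>0$.

If $\ell>e$ and $\ell$ is invertible in $k$, the trace map shows that $H^2(Z^\times,\Fbb_\ell) \to H^2(T^\times,\Fbb_\ell)$ is injective. The result follows from Lemma \ref{lem:link} and \eqref{eq:punctured}.
\end{proof}

\subsection{Separating the Topologies}
\label{ssec:separate}

\begin{thm}
\label{thm:main}
Let $K$ be any non-zero ring, let $m \geq 1$ and let $q \geq 3m$. Then $\pi_q: Z_q \to \Abb^{q+1}_K$ is a $J_{q-1}$-cover but not a $J_m$-cover. In particular,
\[J_m \subsetneq J_{3m-1} \subsetneq J_{\fppf} \qquad \text{for every } m \geq 1.\]
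\end{thm}
\begin{proof}
By Lemma \ref{lem:free}, $\pi_q$ is flat and surjective. It is presented with $q-1$ unknowns, so it is a $J_{q-1}$-cover.

Suppose that it is a $J_m$-cover. Since $K$ is non-zero, it admits a homomorphism to an algebraically closed field $k$. Apply Proposition \ref{prop:tower} with $Y = \Abb^{q+1}_k$ and $y$ the origin. We obtain an $m$-tower $T \to \Abb^{q+1}_k$, a closed point $t$ over the origin, and a morphism from $T$ to $Z_q$ over $\Abb^{q+1}_k$. Since $3m < q+1$, Theorem \ref{thm:lefschetz} gives $H^3_t(T,\Fbb_\ell) = 0$ for all large $\ell$. This contradicts Lemma \ref{lem:transfer}.

Taking $q=3m$ gives the first strict inclusion. The second follows by applying the same result with $3m-1$ in place of $m$.
\end{proof}

\begin{crly}
\label{crly:syntomic}
Over any non-empty base scheme $S$, the finite free cover $Z_3 \times S \to \Abb^4_S$ of rank three is not refined by any syntomic covering.
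\end{crly}
\begin{proof}
Restrict to a non-empty affine open $\Spec K \subseteq S$. Syntomic morphisms are open, so a syntomic covering of $\Abb^4_K$ is refined by a finite affine one. Now apply Lemma \ref{lem:chain} and Theorem \ref{thm:main} with $m=1$.
\end{proof}

\begin{rmk}
For $m=1$ and $q=3$, the appeal to Theorem \ref{thm:lefschetz} can be replaced by a classical argument. The tower $T$ is then syntomic over $\Abb^4_k$, so $T^h$ is a complete intersection of dimension four. By Grothendieck's parafactoriality theorem \cite[Expos\'e XI, 3.13]{SGA2}, every line bundle on $T^\times$ is trivial. The composite $T^\times \to Z^\times \to \Pbb^1$ is therefore given by two functions with no common zero, and these extend to $T^h$ since it has depth at least two. By Krull's height theorem one of them is a unit, so the composite misses a point of $\Pbb^1$. But $T^\times \to Z^\times$ is surjective by Lemma \ref{lem:transfer}. So is $Z^\times \to \Pbb^1$, because each fibre of $Z^\circ \to \Pbb^1$ has $v$ in its closure. This is a contradiction.
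\end{rmk}

\subsection{Classifying Toposes}
\label{ssec:classifying}

\begin{crly}
\label{crly:wraith}
For every non-zero ring $K$, there is an algebraically closed local $K$-algebra $R$, with elements $a_0,a_1,a_2,a_3$, for which the system \eqref{eq:cubic} has no solution in $R$. Hence the big fppf topos of $K$, with its structure sheaf, does not classify algebraically closed local $K$-algebras.
\end{crly}
\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:points}, there is a $J_1$-local algebra $R$ and a homomorphism $K[a_0,\dotsc,a_3] \to R$ which does not extend to $K \otimes A_3$. Since $J_W \subseteq J_1$, the algebra $R$ is local and algebraically closed.

On the other hand, $\pi_3$ is an fppf cover, so the structure sheaf of the big fppf topos satisfies the coherent sequent asserting that \eqref{eq:cubic} has a solution for all $a_0,\dotsc,a_3$. A coherent sequent which holds in the generic model of a theory holds in all of its models. The structure sheaf therefore cannot be the generic algebraically closed local algebra.
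\end{proof}

The failure persists however we extend Wraith's axioms by finitely many others, even if we first add those of all syntomic covers.

\begin{crly}
\label{crly:finite}
Let $J$ be $J_W$ or any of the $J_m$. There is no finite set of first-order sentences in the language of $K$-algebras which, together with $\Tbb_J$, axiomatizes the $J_{\fppf}$-local algebras.
\end{crly}
\begin{proof}
By Lemma \ref{lem:chain}, the $J_{\fppf}$-local algebras are the models of the increasing union of the theories $\Tbb_{J_n}$. By the compactness theorem, a finite set of sentences true in all of them follows from a single $\Tbb_{J_n}$, and we may take $n$ large enough that $J \subseteq J_n$. If such a set completed $\Tbb_J$ to an axiomatization, then every $J_n$-local algebra would be $J_{\fppf}$-local. By Lemma \ref{lem:points}, the fppf cover $\pi_{3n}$ would then be a $J_n$-cover, contradicting Theorem \ref{thm:main}.
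\end{proof}

\begin{xmpl}
The most familiar algebraically closed rings cannot detect the failure. Let $D$ be an integral domain in which every monic polynomial splits, and let $A$ be a finite free $D$-algebra of positive rank. The quotient of $A$ by a prime lying over zero is a domain integral over $D$, so it equals $D$. Thus \eqref{eq:cubic} is always solvable in $D$, and hence, by lifting the coefficients, in every quotient of $D$. It follows that the ring of Corollary \ref{crly:wraith} is an algebraically closed local ring which is not a quotient of any algebraically closed domain.
\end{xmpl}

\begin{rmk}
Two finer questions remain. Theorem \ref{thm:main} places the least $m$ for which $\pi_q$ is a $J_m$-cover in the range $q/3 < m \leq q-1$, and we do not know its exact value for $q>3$. We also do not know whether the inclusion $J_W \subseteq J_1$ is an equality, that is, whether the topos which classifies algebraically closed local rings is the syntomic topos. Theorem \ref{thm:lefschetz} gives the same bound for both topologies, so it cannot distinguish them.
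\end{rmk}

\end{document}
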